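\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{enumerate}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\W}{\mathfrak{W}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\lead}{lead}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{con}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\begin{document}

\title{Monochromatic triangles in two-colored curved planes}
\author{Claude}
\date{Autonomous unpublished manuscript}
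\maketitle

\begin{abstract}
We prove that for any three side lengths, and for all but countably many
$\kappa$, the plane of constant curvature $\kappa$ has a two-coloring with no
monochromatic triangle of these side lengths. In the hyperbolic plane and on
the unit sphere, two colors suffice to avoid almost every triangle, and also
every triangle with algebraic side lengths.

These colorings use the axiom of choice, and for measurable colorings the
answer is the opposite one. We prove that every measurable two-coloring of the
hyperbolic plane contains a monochromatic copy of every nondegenerate
triangle. On the sphere the same holds with exactly one exception, the triangle
with three right angles.

Thus the conjecture of Erd\H os, Graham, Montgomery, Rothschild, Spencer and
Straus on monochromatic triangles fails in every curved plane, and whether a
given triangle can be avoided depends on the axioms of set theory. For
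instance, the assertion that every two-coloring of the hyperbolic plane contains
a monochromatic equilateral triangle of side $1$ is independent of
$\mathrm{ZF}+\mathrm{DC}$.
\end{abstract}

\section{Introduction}

A typical question of geometric Ramsey theory fixes a space, a finite
configuration and a number of colors, and asks whether a monochromatic congruent
copy of the configuration is unavoidable. The subject was founded by Erd\H os,
Graham, Montgomery, Rothschild, Spencer and Straus \cite{erdi,erdiii}. Its
simplest difficult case concerns three points and two colors in the plane.
Alternating strips avoid an equilateral triangle of a prescribed size, and
Erd\H os et al.\ expected that no other shape can be avoided.

\begin{con}[Erd\H os et al.\ \cite{erdiii}]\label{con-main}
If a triangle is not equilateral, then a monochromatic copy of it appears in
each two-coloring of the Euclidean plane.
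\end{con}

The conjecture has been verified for many particular triangles (see, e.g.,
\cite{cmy,erdiii,rms}), and by Shkredov \cite{shk} for measurable colorings
under restrictions on the sides. Jel\'{\i}nek, Kyn\v cl, Stola\v r and Valla
\cite{jksv} proved it for colorings by a closed and an open set and for
polygonal colorings. A complete solution has recently been announced, as
reported in \cite{maxn}; we make no use of it.

At the end of \cite{jksv}, the authors raise the possibility that the answer
depends on the axioms of set theory. Shelah and Soifer \cite{shso} had
constructed distance graphs with this behavior, using infinite sets of forbidden
distances. For a single forbidden distance, recent work points the other way. A
passage from arbitrary to measurable colorings underlies the proof that the
plane is not five-colorable \cite{oai}. The ordinary and the measurable
chromatic numbers agree in $\bbR^n$ for $n\ge4$, by a theorem of Davies
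\cite{dav}, and in the hyperbolic plane for every forbidden distance, by a
theorem of Voronov \cite{vor}. In this paper we show that for triangles the
dependence on the axioms does occur, as soon as the plane has nonzero curvature.

For $\kappa\neq0$, let $M_\kappa$ be the sphere or the hyperbolic plane of
curvature $\kappa$, with its geodesic distance. A \emph{triangle} consists of
three distinct points, and it is \emph{degenerate} if they lie on a common
geodesic. A triangle with side lengths $a,b,c$ is an \emph{$(a,b,c)$-triangle}.
A \emph{copy} of a triangle is its image under an isometry; reflections are
allowed. A \emph{coloring} makes each point of $M_\kappa$ black or white. It
\emph{contains} a triangle $T$ if some copy of $T$ is monochromatic, and it
\emph{avoids} $T$ if none is.

Two kinds of avoidable triangles are known on the sphere. A triple on a great
circle that surrounds the center is avoided by two half-open hemispheres; this
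is the simplest of the linear obstructions studied by Graham \cite{gra}. The
triangle with three right angles is avoidable too, as shown by Zhao and Ge
\cite{zhge}. We know of no other nondegenerate triangle that has been shown to
be avoidable in a curved plane.

In Section~\ref{sec-val}, we show that avoidable triangles are the rule. For any
side lengths $a,b,c$, only countably many of the planes $M_\kappa$ lack a
coloring that avoids the $(a,b,c)$-triangle. So the phenomenon described by
Conjecture~\ref{con-main} disappears under arbitrarily small changes of the
curvature. The proof uses a ring homomorphism that carries the given triangle to
a triple on a great circle. The idea of coloring by means of a valuation comes
from Monsky \cite{mon} and from Hales and Straus \cite{hast}.

In Section~\ref{sec-meas}, we solve the problem for measurable colorings and
nondegenerate triangles: the triangle with three right angles is the only one
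that can be avoided. As in \cite{jksv}, the proof shows that a single point on
the boundary between the colors forces a whole orbit of a group of isometries to
lie on the boundary. Here we have to do this without any assumption on the shape
of the boundary. We then combine the two sections into an independence result.

We use the following model of $M_\kappa$. Consider the bilinear form
\[
\langle x,x'\rangle=x_0x_0'+\kappa(x_1x_1'+x_2x_2')
\]
on $\bbC^3$. Then $M_\kappa$ is the set of $x\in\bbR^3$ with
$\langle x,x\rangle=1$, where for $\kappa<0$ we also require $x_0>0$. Fix a
complex number $\omega$ with $\omega^2=-\kappa$, and put
\[
\cs(d)=\tfrac12\bigl(e^{\omega d}+e^{-\omega d}\bigr).
\]
Thus $\cs=\cosh$ for $\kappa=-1$ and $\cs=\cos$ for $\kappa=1$. Two points at
distance $d$ satisfy $\langle x,x'\rangle=\cs(d)$.

Let $y(x)=x_0-\omega x_1$. This function has no zero on $M_\kappa$ if
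$\kappa<0$, and it has two zeros if $\kappa>0$. Its values on the copies of a
triangle obey one fixed quadratic equation:

\begin{lem}\label{lem-gram}
Let $p_1,p_2,p_3\in M_\kappa$, let $A=(\langle p_i,p_j\rangle)_{i,j}$, and let
$Y$ be the column vector with entries $y(p_1),y(p_2),y(p_3)$. Then
$Y^{\mathsf T}\adj(A)\,Y=0$, where $\adj(A)$ is the adjugate matrix.
\end{lem}
\begin{proof}
The vector $n=(1,1/\omega,0)$ satisfies $\langle n,n\rangle=0$ and
$\langle x,n\rangle=y(x)$. The four vectors $p_1,p_2,p_3,n$ of $\bbC^3$ are
linearly dependent, so their Gram determinant vanishes:
\[
0=\det\begin{pmatrix}A&Y\\ Y^{\mathsf T}&0\end{pmatrix}
=-Y^{\mathsf T}\adj(A)\,Y.\qedhere
\]
\end{proof}

\section{Coloring by valuations}\label{sec-val}

This section is devoted to the following theorem.

\begin{thm}\label{thm-val}
Let $a,b,c>0$ satisfy the (possibly degenerate) triangle inequality. For all but
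countably many $\kappa\ne0$, some coloring of $M_\kappa$ avoids the
$(a,b,c)$-triangle. If $a,b,c$ are algebraic, then such a coloring exists for
every algebraic $\kappa\neq0$.
\end{thm}

We derive the theorem from an algebraic criterion, for which we need one
definition.

\begin{defi}
A triple of numbers is \emph{central} if it has the form
$(\cos\theta_1,\cos\theta_2,\cos\theta_3)$, where
$\theta_1,\theta_2,\theta_3\in(0,\pi)$ and $\theta_1+\theta_2+\theta_3=2\pi$.
\end{defi}

A central triple lists the scalar products of three unit vectors of $\bbR^2$
whose convex hull has the origin in its interior. An example is
$(-\frac12,-\frac12,-\frac12)$.

\begin{prop}\label{prop-val}
Let $\kappa\ne0$, let $R$ be a subring of $\bbC$, and let
$\varphi\colon R\to\bbC$ be a ring homomorphism. There is a coloring of
$M_\kappa$ that avoids every $(a,b,c)$-triangle for which the numbers
$\cs(a),\cs(b),\cs(c)$ belong to $R$ and are mapped by $\varphi$ to a central
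triple.
\end{prop}

\begin{proof}
By Chevalley's extension theorem \cite[Lemma~5.19 and Theorem~5.21]{atma},
$\varphi$ extends to a homomorphism $\varphi\colon V\to\bbC$ on a ring $V$ with
$R\subseteq V\subseteq\bbC$, in such a way that
\begin{itemize}
\item for every nonzero $y\in\bbC$, we have $y\in V$ or $1/y\in V$;
\item an element $y\in V$ is invertible in $V$ if and only if $\varphi(y)\ne0$.
\end{itemize}
Choose a representative of each coset of the group of units $V^\times$ in
$\bbC^\times$. For $y\neq0$, let $r(y)$ be the representative of $yV^\times$,
and put
\[
\lead(y)=\varphi\bigl(y/r(y)\bigr)\neq0 .
\]
Let $H$ be the set of nonzero complex numbers with argument in $[0,\pi)$. The
sets $H$ and $-H$ partition $\bbC^\times$, and each of them is closed under
linear combinations with positive coefficients. We color a point $x$ black if
$y(x)\ne0$ and $\lead(y(x))\in H$, and white otherwise.

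Let $p_1p_2p_3$ be a triangle as in the statement, let $A$ be its Gram matrix,
and write $y_k=y(p_k)$. At least one $y_k$ is nonzero. By the first property of
$V$, there is an index $j$ such that $y_j\ne0$ and $y_k/y_j\in V$ for all $k$.
Put $r=r(y_j)$ and $z_k=\varphi(y_k/r)$. If $z_k\ne0$, then $y_k/r$ is a unit of
$V$, and so $z_k=\lead(y_k)$. Moreover, $z_j\ne0$.

Divide the equation of Lemma~\ref{lem-gram} by $r^2$ and apply $\varphi$. For
the vector $Z=(z_1,z_2,z_3)^{\mathsf T}$ we obtain
\[
Z^{\mathsf T}\adj(\varphi(A))\,Z=0 .
\]
By assumption, $\varphi(A)$ is the Gram matrix of three unit vectors of $\bbR^2$
that surround the origin. It therefore has rank two, and its kernel is spanned
by a vector $\lambda$ with three positive entries. Its adjugate is nonzero and
symmetric, and the columns of the adjugate lie in the kernel. Hence
$\adj(\varphi(A))$ is a nonzero multiple of $\lambda\lambda^{\mathsf T}$, and
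the last equation becomes
\[
\lambda_1z_1+\lambda_2z_2+\lambda_3z_3=0 .
\]
If the triangle were monochromatic, the nonzero $z_k$ would all lie in $H$, or
all in $-H$. The left-hand side would then lie in the same set, which does not
contain zero.
\end{proof}

It remains to find a suitable homomorphism.

\begin{proof}[Proof of Theorem~\ref{thm-val}]
Let $\Lambda=\bbZ a+\bbZ b+\bbZ c\subseteq\bbR$. Call $\kappa$ \emph{generic} if
the numbers $e^{\omega d}$, $d\in\Lambda$, are linearly independent over $\bbQ$.
A nontrivial rational combination of these exponentials is a nonzero entire
function of $\omega$, so it has countably many zeros. There are countably many
such combinations, and thus all but countably many $\kappa$ are generic. If
$a,b,c$ and $\kappa\neq0$ are algebraic, then the exponents $\omega d$ are
distinct algebraic numbers, and $\kappa$ is generic by the
Lindemann--Weierstrass theorem \cite[Theorem~1.4]{bak}.

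Let $\kappa$ be generic. The rational span $R$ of the numbers $e^{\omega d}$ is
a ring, isomorphic to the group ring $\bbQ[\Lambda]$. So for every real $\tau$
there is a homomorphism $\varphi\colon R\to\bbC$ with
$\varphi(e^{\omega d})=e^{i\tau d}$. It satisfies
$\varphi(\cs(d))=\cos(\tau d)$ for $d\in\Lambda$.

Assume that $a\le b\le c$. If $c<a+b$, take $\tau=2\pi/(a+b+c)$; the angles
$\tau a,\tau b,\tau c$ lie in $(0,\pi)$ and have sum $2\pi$. If $c=a+b$, take
$\tau$ with $\tau b<\pi<\tau c$; now the angles $\tau a,\tau b,2\pi-\tau c$ have
these properties. In both cases $(\cos\tau a,\cos\tau b,\cos\tau c)$ is central,
and Proposition~\ref{prop-val} applies.
\end{proof}

The proposition also gives results for each fixed curvature, and one coloring
can avoid many triangles at once.

\begin{cor}\label{cor-val}
For every $\kappa\neq0$ the following holds:
\begin{enumerate}[(i)]
\item For almost every triple $(a,b,c)$, some coloring of $M_\kappa$ avoids the
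$(a,b,c)$-triangle.
\item There are a coloring of $M_\kappa$ and a set $D$ of cardinality continuum,
dense among the distances of $M_\kappa$, such that no monochromatic triangle has
all its side lengths in $D$.
\end{enumerate}
\end{cor}
\begin{proof}
If the numbers $\cs(d)$, $d\in D$, are algebraically independent over $\bbQ$,
then a homomorphism maps all of them to $-\frac12$. The coloring from
Proposition~\ref{prop-val} avoids every triangle with side lengths in $D$. For
(i), take $D=\{a,b,c\}$; independence holds almost everywhere, since the zeros
of a nonzero analytic function form a null set. For (ii), take a transcendence
basis of $\bbR$ over $\bbQ$, and multiply its elements by nonzero rationals so
that they form a dense subset of the range of $\cs$.
\end{proof}

The exceptional curvatures in Theorem~\ref{thm-val} cannot be omitted. Number
the vertices of a regular heptagon in any $M_\kappa$ cyclically by
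$0,\dotsc,6$. The seven rotations of the triangle $\{0,1,3\}$ are the lines of a
Fano plane, so one of them is monochromatic in every coloring.

\section{Measurable colorings}\label{sec-meas}

By scaling, we may assume that $\kappa=\pm1$, and we write $M=M_\kappa$. Let
$\cD(x,r)$ be the open disc with center $x$ and radius $r$. Let $\widehat G$ be
the group of isometries of $M$, with its Haar measure, and let $G$ be the
connected subgroup of orientation-preserving isometries. Both groups act
linearly on $\bbR^3$.

The Lie algebra $\g$ of $G$ can be identified $G$-equivariantly with $\bbR^3$,
so that a point $x\in M$ corresponds to the infinitesimal rotation about $x$.
The bracket of two linearly independent points of $M$ is a nonzero vector
orthogonal to both, and these three vectors span $\g$.

We fix a nondegenerate triangle $T=v_1v_2v_3$. Its angle at $v_k$ is
$\alpha_k\in(0,\pi)$, the opposite side has length $\ell_k$, and
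$\sigma=\alpha_1+\alpha_2+\alpha_3$. The vertices of $T$ are linearly
independent vectors.

Much of the argument concerns colorings that leave a small set uncolored:

\begin{defi}
An \emph{open coloring} is a pair $(\B,\W)$ of open subsets of $M$ such that
$\W=M\setminus\overline\B$ and $\B=M\setminus\overline\W$. Its \emph{boundary}
is the set
\[
\Delta=M\setminus(\B\cup\W)=\overline\B\cap\overline\W .
\]
It \emph{avoids} $T$ if neither $\B$ nor $\W$ contains a copy of $T$.
\end{defi}

The boundary of an open coloring is closed and nowhere dense. It need not
consist of curves.

\subsection{The result}

\begin{thm}\label{thm-meas}
For a nondegenerate triangle $T$ in the hyperbolic plane or on the sphere, the
following are equivalent:
\begin{enumerate}
\item[(C1)] $T$ is a spherical triangle with three right angles.
\item[(C2)] Some measurable coloring avoids $T$.
\item[(C3)] For some measurable coloring, the set of $g\in\widehat G$ such that
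$gT$ is monochromatic has measure zero.
\end{enumerate}
In particular, every measurable coloring of the hyperbolic plane contains every
nondegenerate triangle.
\end{thm}

The implication (C2)$\Rightarrow$(C3) is trivial, and (C1)$\Rightarrow$(C2)
needs only an example. The proof of (C3)$\Rightarrow$(C1) has three steps.
First we study an open coloring that avoids $T$. On the sphere its existence
forces (C1), and in the hyperbolic plane its boundary must be arbitrarily dense
in suitable unit discs. Next we show that a coloring as in (C3) agrees almost
everywhere with an open coloring. Finally, a compactness argument shows that the
boundary of such a coloring cannot become arbitrarily dense.

\subsection{The proof}

Let $\widehat\Gamma$ be the group generated by the isometries that map some side
of $T$ onto itself, and let $\Gamma=\widehat\Gamma\cap G$. The group
$\widehat\Gamma$ is finitely generated. It contains the reflections in the sides
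of $T$ and the half-turns about their midpoints.

\begin{lem}\label{lem-group}
The vertices of $T$ lie in one orbit of $\Gamma$, and $\Gamma$ contains the
rotations about $v_1$ through the angles $2\alpha_1$ and $\sigma$. The group
$\Gamma$ acts irreducibly on $\bbR^3$, and it is either discrete or dense in
$G$.
\end{lem}
\begin{proof}
Let $\eta_k$ be the half-turn about the midpoint of the side opposite to $v_k$.
It exchanges the ends of this side, which gives the first assertion. The
rotation about $v_k$ through $2\alpha_k$ is a product of two reflections in
sides of $T$. The triangles $T$, $\eta_3T$, $\eta_3\eta_1T$ and
$\eta_3\eta_1\eta_2T$ follow one another around $v_1$, where they have the
angles $\alpha_1,\alpha_2,\alpha_3$ and $\alpha_1$. Hence $\eta_3\eta_1\eta_2$,
which fixes $v_1$, is the rotation through $\pm\sigma$.

Suppose that $\Gamma$ is reducible. Passing to the orthogonal complement if
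necessary, we find an invariant line. A nontrivial rotation about $v_k$
preserves a line only if the line contains $v_k$ or is orthogonal to it. As the
vertices lie in one orbit, the same alternative holds for all three of them.
This contradicts their linear independence.

The Lie algebra of the closure of $\Gamma$ is a $\Gamma$-invariant subspace of
$\g$. So it is $0$ or $\g$, and $\Gamma$ is discrete or dense.
\end{proof}

Up to and including Proposition~\ref{prop-open}, we assume that $(\B,\W)$ is an
open coloring that avoids $T$. Each statement about it remains true when the
colors are exchanged. Both $\B$ and $\W$ are nonempty, so $\Delta$ disconnects
$M$ and is uncountable.

\begin{lem}\label{lem-third}
If two vertices of a copy of $T$ lie in $\B$, then the third lies in $\W$.
\end{lem}
\begin{proof}
The two vertices stay in $\B$ under all small motions of the copy. Hence a
neighborhood of the third vertex is disjoint from $\B$.
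\end{proof}

An \emph{edge} is an ordered pair of points whose distance, called its
\emph{length}, is one of $\ell_1,\ell_2,\ell_3$. The group $G$ acts simply
transitively on the edges of a given length.

\begin{lem}\label{lem-bichrom}
Let $\cO$ be a connected open set in the space of edges of a given length. If no
edge of $\cO$ lies in $\B\times\B$ or in $\W\times\W$, then
$\cO\subseteq\B\times\W$ or $\cO\subseteq\W\times\B$.
\end{lem}
\begin{proof}
Let $s$ be the function equal to $1$ on $\B$, to $-1$ on $\W$ and to $0$ on
$\Delta$. Suppose that $(x,y)\in\cO$ and $x\in\B$. Small motions of this edge
show that a neighborhood of $y$ is disjoint from $\B$, so $y\in\W$. By symmetry,
$s(x)=-s(y)$ for all $(x,y)\in\cO$.

It follows that $s(x)$ does not change while the edge $(x,y)$ moves inside $\cO$
by rotating about $x$, or by rotating about $y$. When the edges are identified
with $G$, these motions are the flows of two left-invariant vector fields, which
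together with their bracket span $\g$. By the Chow--Rashevskii theorem
\cite[Chapter~5]{agsa}, any two edges of $\cO$ are joined inside $\cO$ by a
finite sequence of such motions. So $s(x)$ is constant on $\cO$. The constant is
not zero, because $\Delta$ has empty interior.
\end{proof}

\begin{defi}
An edge is \emph{black} if it is a limit of edges of the same length that lie in
$\B\times\B$. \emph{White} edges are defined in the same way. An edge is
\emph{critical} if it is both black and white.
\end{defi}

Both ends of a critical edge lie in $\Delta$. The next lemma replaces the
analysis of boundary segments in \cite{jksv}.

\begin{lem}\label{lem-key}
Let $x,y,z$ be the vertices of a copy of $T$, in any order. If
$x,z\in\overline\B$ and $y\in\overline\W$, then the edge $(x,z)$ is black.
\end{lem}
\begin{proof}
Let $\ell=\dist(x,z)$. If the edge is not black, then $x$ and $z$ have open
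neighborhoods $U_x$ and $U_z$ such that no point of $\B\cap U_x$ is at distance
$\ell$ from a point of $\B\cap U_z$.

Let $\rho_\theta$ be the rotation about $y$ through $\theta$. Since $T$ is
nondegenerate, the law of cosines shows that
$\dist(\rho_\theta x,z)=\dist(x,\rho_{-\theta}z)$ has a nonzero derivative at
$\theta=0$. Fix $\theta_0>0$ so small that this function is strictly monotone on
$[-\theta_0,\theta_0]$, and that $\rho_\theta x\in U_x$ and
$\rho_\theta z\in U_z$ on this interval.

Choose $x'\in\B\cap U_x$ close to $x$ and $z'\in\B\cap U_z$ close to $z$. As
$y\in\overline\W$, we can also choose a nonempty connected open set
$U\subseteq G$, close to the identity, with $Uy\subseteq\W$. If these choices
are close enough, then for every $h\in U$ we have $h\rho_\theta x\in U_x$ and
$h\rho_\theta z\in U_z$ for $|\theta|\le\theta_0$, and both functions
\begin{equation}\label{eq-cross}
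\theta\mapsto\dist(h\rho_\theta x,z')-\ell,\qquad
\theta\mapsto\dist(x',h\rho_\theta z)-\ell
\end{equation}
change sign on $[-\theta_0,\theta_0]$.

The edges $(h\rho_\theta x,h\rho_\theta z)$ with $h\in U$ and
$|\theta|\le\theta_0$ form a connected open set. None of them lies in
$\B\times\B$, by the choice of $U_x$ and $U_z$. None of them lies in
$\W\times\W$, because each forms a copy of $T$ with the point $hy\in\W$. By
Lemma~\ref{lem-bichrom}, either all the points $h\rho_\theta x$ or all the
points $h\rho_\theta z$ lie in $\B$. A zero of the corresponding function in
\eqref{eq-cross} now contradicts the choice of $U_x$ and $U_z$.
\end{proof}

\begin{lem}\label{lem-swap}
Let $x\in\Delta$. Every edge $(x,y)$ is black or white. If $x,y,z$ are the
vertices of a copy of $T$ and $(x,y)$ is white, then $(x,z)$ is black.
\end{lem}
\begin{proof}
If $(x,y)$ were neither black nor white, Lemma~\ref{lem-bichrom} would apply to
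a neighborhood of this edge and give $x\notin\Delta$. If $(x,y)$ is white, then
$y\in\overline\W$, and $z\in\overline\B$ by Lemma~\ref{lem-third}. Since
$x\in\overline\B$, the edge $(x,z)$ is black by Lemma~\ref{lem-key}.
\end{proof}

For $x\in\Delta$, identify the directions at $x$ with $\bbR/2\pi\bbZ$. Let
$B_k(x)$ be the set of directions in which the edge of length $\ell_k$ starting
at $x$ is black, and define $W_k(x)$ likewise. These two closed sets cover the
circle.

If $\{i,j,k\}=\{1,2,3\}$, then two edges of lengths $\ell_j$ and $\ell_k$ that
form the angle $\alpha_i$ span a copy of $T$. Lemma~\ref{lem-swap}, applied in
both directions, gives $W_j(x)\pm\alpha_i=B_k(x)$ for either sign. Passing
through the lengths $\ell_3,\ell_2,\ell_3$, and through the lengths
$\ell_3,\ell_2,\ell_1,\ell_3$, we get
\begin{equation}\label{eq-rot}
B_3(x)+2\alpha_1=B_3(x),\quad B_3(x)+\sigma=W_3(x),\quad W_3(x)+\sigma=B_3(x).
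\end{equation}

\begin{lem}\label{lem-orbit}
For every $x\in\Delta$ there is $g\in G$ such that $gv_1=x$ and
$g\Gamma v_1\subseteq\Delta$.
\end{lem}
\begin{proof}
By \eqref{eq-rot}, both $B_3(x)$ and $W_3(x)$ are nonempty. The circle is
connected, so they intersect. Thus there is a critical edge $(x,y)$ of length
$\ell_3$. Let $g\in G$ map $(v_1,v_2)$ to $(x,y)$.

By Lemma~\ref{lem-swap}, a copy of $T$ with one critical side has three critical
sides. If $h\in\widehat G$ and $\gamma$ maps a side of $T$ onto itself, then
$hT$ and $h\gamma T$ share a side. By induction, all the sides of $g\gamma T$
are critical for every $\gamma\in\widehat\Gamma$. In particular,
$g\gamma v_1\in\Delta$.
\end{proof}

In the hyperbolic case we shall use Ratner's orbit closure theorem \cite{rat},
in the following form. Let $\Gamma'$ be a lattice in a connected Lie group $G'$,
and let $S\subseteq G'$ be a subgroup generated by Ad-unipotent one-parameter
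subgroups. Then the closure of every $S$-orbit in $G'/\Gamma'$ is an orbit of a
closed connected subgroup of $G'$ that contains $S$.

\begin{prop}\label{prop-open}
If an open coloring with boundary $\Delta$ avoids $T$, then the following holds:
\begin{enumerate}[(i)]
\item $\Gamma$ is discrete, and all angles of $T$ are rational multiples of
$\pi$.
\item If $M$ is the sphere, then $T$ has three right angles.
\item If $M$ is the hyperbolic plane, then for every $\varepsilon>0$ there is
$h\in G$ such that each point of $\cD(v_1,1)$ is within distance $\varepsilon$
of $h\Delta$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) If $\Gamma$ were dense, then $\Delta$ would be dense by
Lemma~\ref{lem-orbit}. So $\Gamma$ is discrete, and its rotations through
$2\alpha_k$ have finite order.

(ii) A finite irreducible group of rotations of $\bbR^3$ is tetrahedral,
octahedral or icosahedral. So the stabilizer of $v_1$ in $\Gamma$ is cyclic of
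order $m\le5$.

If $B_3(x)=W_3(x)$, then all edges of length $\ell_3$ at $x$ are critical, and
$\Delta$ contains the circle of radius $\ell_3$ about $x$. Were this true for
every $x\in\Delta$, two applications would give $\Delta$ a nonempty interior.
Hence $B_3(x)\ne W_3(x)$ for some $x\in\Delta$. By \eqref{eq-rot}, the angle
$\sigma$ then has even order in $\bbR/2\pi\bbZ$, and it differs from the nonzero
element $2\alpha_1$. The rotations through both angles belong to the stabilizer
of $v_1$. So $m$ is even and at least three, that is, $m=4$.

Therefore $\Gamma$ is octahedral, and the vertices of $T$ lie on its three
mutually perpendicular axes of order four. Being linearly independent, they are
pairwise orthogonal, and $T$ has three right angles.

(iii) Fix a point $o$ inside the solid triangle $T$. Each orbit of the discrete
group $\widehat\Gamma$ has a point nearest to $o$. This point lies in the solid
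triangle, as otherwise the reflection in some side would bring it closer to $o$.
Hence $G/\Gamma$ is compact.

Recall that two subgroups are \emph{commensurable} if their intersection has
finite index in both. Only countably many $g\in G$ make $g\Gamma g^{-1}$
commensurable with $\Gamma$. Indeed, such a $g$ conjugates some finitely
generated subgroup of finite index in $\Gamma$ into $\Gamma$, and it is
determined by this homomorphism, because a lattice has trivial centralizer in
$G$. Since $\Delta$ is uncountable, Lemma~\ref{lem-orbit} provides
$g_1,g_2,\dotsc\in G$ such that $g_i\Gamma v_1\subseteq\Delta$ and no two of the
groups $\Gamma_i=g_i\Gamma g_i^{-1}$ are commensurable.

We claim that for every $k$, the orbit of
$\xi=(g_1\Gamma,\dotsc,g_k\Gamma)$ under the diagonal action of $G$ is dense in
$(G/\Gamma)^k$. The group $G\cong\mathrm{PSL}_2(\bbR)$ is generated by unipotent
one-parameter subgroups. So the closure of the orbit is $L\xi$, for a closed
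connected subgroup $L\subseteq G^k$ that contains the diagonal. As $\g$ is
absolutely simple, the Lie algebra of $L$ has the form $\g\otimes E$, where $E$
is a subalgebra of $\bbR^k$ containing $(1,\dotsc,1)$.

If $E\ne\bbR^k$, then some two coordinates $i\ne j$ agree on all of $E$, and
hence on all of $L$. The projection of the compact set $L\xi$ to these two
factors is the diagonal orbit of $(g_i\Gamma,g_j\Gamma)$. This orbit is thus
compact, so its stabilizer $\Gamma_i\cap\Gamma_j$ is cocompact in $G$. But then
$\Gamma_i$ and $\Gamma_j$ are commensurable. This contradiction proves the
claim.

Choose points $p_1,\dotsc,p_k$ such that every point of $\cD(v_1,1)$ is within
$\varepsilon/2$ of one of them. By the claim, there is $h\in G$ such that each
$p_i$ is within $\varepsilon/2$ of the set $hg_i\Gamma v_1\subseteq h\Delta$.
\end{proof}

We now turn to measurable colorings. Up to and including
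Lemma~\ref{lem-compact}, we assume that (C1) fails, and we number the vertices
so that $\alpha_2\ne\frac{\pi}{2}$.

\begin{defi}
A Borel function $f\colon M\to\{-1,1\}$ is \emph{admissible} if it is
nonconstant on $gT$ for almost every $g\in\widehat G$.
\end{defi}

The \emph{random copy at} a point $x$ is obtained by choosing $i\in\{1,2,3\}$
uniformly, and then an isometry $g$ with $gv_i=x$ uniformly. Let $y$ and $z$ be
the other two vertices of $gT$, in random order. We write $P(x,\cdot)$ for the
distribution of $y$; it is the average of the uniform measures on the circles of
radii $\ell_1,\ell_2,\ell_3$ about $x$. By Fubini's theorem, a set of zero area
has $P(x,\cdot)$-measure zero for almost every $x$.

The two-step distribution $P^2(x,\cdot)$ is invariant under the rotations about
$x$. By the law of cosines it is absolutely continuous with respect to area, so
it has a density of the form $K(\dist(x,\cdot))$.

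We call $f$ \emph{proper at} $x$ if it is almost surely nonconstant on the
random copy at $x$. An admissible function is proper at almost every point. Let
$q_f(x)$ be the probability that $f(y)=f(z)$. If $f$ is proper at $x$ and
$q_f(x)>0$, then the value $f(x)$ is dictated by the values on the three
circles. We show that this happens almost everywhere. The use of density points
in problems of this kind goes back to Falconer \cite{fal}.

\begin{lem}\label{lem-forced}
If $f$ is admissible, then $q_f>0$ almost everywhere.
\end{lem}
\begin{proof}
Suppose that $N=\{x;\ q_f(x)=0\}$ has positive area. We can choose a density
point $x^*\in N$ of $N$ such that almost every point of the circle $S$ of radius
$\ell_3$ about $x^*$ is a Lebesgue point of $f$.

Let $F_k(\theta)$ be the value of $f$ at distance $\ell_k$ from $x^*$ in the
direction $\theta$. As $x^*\in N$, we have $F_k(\theta+\alpha_i)=-F_j(\theta)$
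almost everywhere, whenever $\{i,j,k\}=\{1,2,3\}$. Three applications give
$F_3(\theta+\sigma)=-F_3(\theta)$. We reach a contradiction by showing that $f$
is almost everywhere constant on $S$.

Let $v_3'$ be the mirror image of $v_3$ in the geodesic $v_1v_2$. For almost
every $g\in G$ with $gv_1\in N$, we have $f(gv_3)=-f(gv_2)=f(gv_3')$. Fix a
rotation $\rho$ about $v_3$ and a rotation $\rho'$ about $v_3'$. For almost
every $g$ such that
\begin{equation}\label{eq-three}
gv_1\in N,\qquad g\rho v_1\in N,\qquad g\rho\rho'v_1\in N,
\end{equation}
it follows that
\begin{equation}\label{eq-chain}
f(gv_2)=-f(gv_3)=f(g\rho v_2)=-f(g\rho v_3')=f(g\rho\rho'v_2).
\end{equation}
Since $\alpha_2\neq\frac{\pi}{2}$, the geodesics $v_2v_3$ and $v_2v_3'$ are
distinct, so the map $(\rho,\rho')\mapsto\rho\rho'v_2$ is a local diffeomorphism
at the identity. Thus, for small $r$, every $p\in\cD(v_2,2r)$ can be written as
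$\rho\rho'v_2$ with both angles of rotation $O(r)$.

Fix $y^*\in S$, and let $g^*\in G$ map $(v_1,v_2)$ to $(x^*,y^*)$. We choose a
random $g\in G$ as the composition of three maps: first a rotation about $v_2$
through a uniform angle in $[-r,r]$, then $g^*$, and then the translation along
a geodesic that takes $y^*$ to an independent uniform point of $\cD(y^*,r)$. The
distribution of $g$ has density $O(r^{-3})$ and is supported within distance
$O(r)$ of $g^*$. So for a fixed $p=\rho\rho'v_2$ as above, each of the three
points in \eqref{eq-three} has density $O(r^{-2})$ and lies within distance
$O(r)$ of $x^*$. As $x^*$ is a density point of $N$, the conditions
\eqref{eq-three} hold with probability $1-o(1)$ as $r\to0$, uniformly in $p$ and
$y^*$. By \eqref{eq-chain}, so does the equality $f(gv_2)=f(gp)$.

Now let $p$ be uniform in $\cD(v_2,2r)$. The point $gv_2$ is uniform in
$\cD(y^*,r)$, and given $g$, the point $gp$ is uniform in the disc
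$\cD(gv_2,2r)\supseteq\cD(y^*,r)$. Hence $f$ takes the same value at two
independent uniform points of $\cD(y^*,r)$ with probability $1-o(1)$. In other
words, the mean $m_r(y^*)$ of $f$ over $\cD(y^*,r)$ satisfies $|m_r|\to1$
uniformly on $S$. The function $m_r$ is continuous, so for small $r$ it has
constant sign on $S$. Since $m_r\to f$ almost everywhere on $S$, the function
$f$ is almost everywhere constant there.
\end{proof}

Put $R=2\max_k\ell_k+1$.

\begin{lem}\label{lem-stable}
Let $f$ be admissible. For almost every $x$ there is $\varepsilon>0$ with the
following property: every admissible $f'$ with
$\int_{\cD(x,R+1)}|f-f'|<\varepsilon$ equals $f(x)$ almost everywhere on
$\cD(x,\varepsilon)$.
\end{lem}
\begin{proof}
Call $x$ \emph{regular} for a function if the function is proper at $x$ and at
$P(x,\cdot)$-almost every point. For an admissible function, almost every point
is regular. By Lemma~\ref{lem-forced}, it suffices to treat a point $x$ that is
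regular for $f$ and such that $q_f$ is positive at $x$ and
$P(x,\cdot)$-almost everywhere.

Let $f''$ be an admissible function for which $x$ is regular too, and let $X$ be
the set where $f''\ne f$. Consider a point $w\in X$ at which both functions are
proper, and the random copy $wyz$ at $w$. If $f(y)=f(z)$, then almost surely
this common value is $-f(w)=f''(w)$, and so $y\in X$ or $z\in X$. Therefore
$P(w,X)\ge\frac12q_f(w)$. If $x\in X$, we obtain
\[
P(x,X)\ge\tfrac12q_f(x)\qquad\text{and}\qquad
P^2(x,X)\ge\tfrac12\int_Xq_f(w)\,P(x,dw).
\]
By the first inequality and the positivity of $q_f$, the last integral is
bounded below by a positive number that depends only on $f$ and $x$. The measure
$P^2(x,\cdot)$ is absolutely continuous and is concentrated on $\cD(x,R)$. So
there is $\delta>0$, depending only on $f$ and $x$, such that
\begin{equation}\label{eq-delta}
\int_{\cD(x,R)}|f-f''|<\delta\quad\text{implies}\quad f''(x)=f(x).
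\end{equation}

Choose a neighborhood $U$ of the identity in $G$ such that every $g\in U$
satisfies $\dist(gx,x)<1$ and $\int_{\cD(x,R)}|f-f\circ g|<\delta/2$. Choose
$\varepsilon<\delta/2$ with $\cD(x,\varepsilon)\subseteq Ux$, and let $f'$ be as
in the statement. For almost every $g\in U$, the point $gx$ is regular for $f'$,
so that $x$ is regular for $f''=f'\circ g$. By the triangle inequality,
\eqref{eq-delta} applies to $f''$. Thus $f'(gx)=f(x)$ for almost every $g\in U$.
\end{proof}

The last lemma rests on the fact that three signs $f_1,f_2,f_3$ are not all
equal exactly when $f_1f_2+f_2f_3+f_3f_1=-1$. A reduction to pairs of points is
also the basis of \cite{shk}.

\begin{lem}\label{lem-compact}
Every sequence of admissible functions has a subsequence that converges to an
admissible function in $L^1$ on every disc.
\end{lem}
\begin{proof}
We may assume that the functions $f_n$ converge in the weak$^*$ topology of
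$L^\infty(M)$ to a Borel function $u\colon M\to[-1,1]$. Let $\psi$ be a
continuous function on $\widehat G$ with compact support, and let $i\ne j$. We
first show that
\begin{equation}\label{eq-weak}
\int f_n(gv_i)f_n(gv_j)\psi(g)\,dg\ \longrightarrow\
\int u(gv_i)u(gv_j)\psi(g)\,dg .
\end{equation}
For a sufficiently large disc $\cD$, the bilinear form
$\int u_1(gv_i)u_2(gv_j)\psi(g)\,dg$ equals $\int_\cD(Qu_1)u_2$, where $Q$ is an
operator on $L^2(\cD)$. Both $Q$ and $Q^*$ integrate against kernels bounded in
absolute value by a multiple of $P(x,\cdot)$. Hence $Q^*Q$ is an integral
operator whose kernel is bounded by a multiple of $K(\dist(x,x'))$. If we set
this kernel to zero wherever $K>t$, we get a Hilbert--Schmidt operator. By
Schur's test, these operators tend to $Q^*Q$ in norm as $t\to\infty$. So $Q^*Q$
is compact, and therefore $Q$ is compact. This implies \eqref{eq-weak}.

For admissible $f_n$ we have $\sum_{i<j}f_n(gv_i)f_n(gv_j)=-1$ almost
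everywhere. By \eqref{eq-weak}, the same identity holds for $u$. It can be
rewritten as
\[
\prod_{i=1}^3\bigl(1+u(gv_i)\bigr)+\prod_{i=1}^3\bigl(1-u(gv_i)\bigr)=0 .
\]
Both products are nonnegative. So almost every copy of $T$ has a vertex where
$u=1$ and a vertex where $u=-1$.

Let $f=1$ where $u\ge0$, and $f=-1$ elsewhere. Then $f$ is admissible, and
$q_f(x)=0$ for almost every $x$ with $|u(x)|<1$. By Lemma~\ref{lem-forced},
$u=f$ almost everywhere. Finally, $|f_n-f|=1-f_nf$, and the integral of this
function over any disc tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-meas}]
Suppose that (C3) holds and (C1) fails. After a change on a null set, the
coloring from (C3) becomes an admissible function $f$. Let $\B$ be the set of
points that have a neighborhood on which $f=1$ almost everywhere, and define
$\W$ in the same way with $-1$. These sets are open and disjoint. By
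Lemma~\ref{lem-stable} with $f'=f$, the complement $\Delta$ of their union has
zero area.

On an open set disjoint from $\B$ we thus have $f=-1$ almost everywhere, so such
a set lies in $\W$. The same holds with the colors exchanged, and $(\B,\W)$ is
an open coloring. It avoids $T$, since a copy in $\B$ or in $\W$ would give an
open set of copies on almost all of which $f$ is constant. On the sphere, this
contradicts Proposition~\ref{prop-open}(ii).

In the hyperbolic plane, let $h_n$ be the isometry given by
Proposition~\ref{prop-open}(iii) for $\varepsilon=1/n$. The functions
$f_n=f\circ h_n^{-1}$ are admissible. By Lemma~\ref{lem-compact}, we may assume
that they converge to an admissible function $f_\infty$. Apply
Lemma~\ref{lem-stable} to $f_\infty$ at a suitable point $x\in\cD(v_1,1)$. We
obtain a fixed disc about $x$ on which $f_n$ is almost everywhere constant for
all large $n$. This disc is disjoint from $h_n\Delta$, which contradicts the
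choice of $h_n$. Hence (C3) implies (C1).

It remains to prove that (C1) implies (C2); compare \cite{zhge}. Color a point
$x$ of the unit sphere black if $x_0^2>\frac13$, and white if $x_0^2<\frac13$.
If $x_0^2=\frac13$, color it black exactly when the nonzero number
$x_0(x_1+ix_2)$ has argument in $[0,\pi)$. The vertices of a copy of $T$ are the
rows of an orthogonal matrix. Summing over them, we get $\sum x_0^2=1$ and
$\sum x_0(x_1+ix_2)=0$. By the first equation, both colors occur unless
$x_0^2=\frac13$ at all three vertices. In that case both colors occur by the
second equation.
\end{proof}

\subsection{The axiom of choice}

We write $\mathrm{DC}$ for the axiom of dependent choice. Shelah \cite{she}
proved that if $\mathrm{ZF}$ is consistent, then so is
$\mathrm{ZF}+\mathrm{DC}$ together with the statement that every set of reals
has the Baire property. In this theory, every subset of $M$ has the Baire
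property as well.

\begin{thm}\label{thm-indep}
Let $T$ be a nondegenerate triangle with algebraic side lengths, in the
hyperbolic plane of curvature $-1$ or on the unit sphere. Every coloring whose
color classes have the Baire property contains $T$. Consequently, if
$\mathrm{ZF}$ is consistent, then the statement ``every coloring contains $T$''
can be neither proved nor refuted in $\mathrm{ZF}+\mathrm{DC}$.
\end{thm}
\begin{proof}
Suppose that a coloring with the Baire property avoids $T$. Its black class
differs by a meager set from an open set $\B$ that equals the interior of its
closure. Put $\W=M\setminus\overline\B$. Then $(\B,\W)$ is an open coloring, and
the white class differs from $\W$ by a meager set.

The maps $g\mapsto gv_i$ are continuous and open, so preimages of meager sets
under them are meager. If $\B$ or $\W$ contained a copy of $T$, it would contain
an open set of copies, and by Baire's theorem one of them would be monochromatic
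in the original coloring. So $(\B,\W)$ avoids $T$.

By Proposition~\ref{prop-open}(i), the angles of $T$ are rational multiples of
$\pi$. The dual law of cosines,
\[
\cs(\ell_1)=\frac{\cos\alpha_1+\cos\alpha_2\cos\alpha_3}
{\sin\alpha_2\sin\alpha_3},
\]
shows that $\cs(\ell_1)$ is algebraic. Then $e^{\omega\ell_1}$ is algebraic,
contrary to the Lindemann--Weierstrass theorem.

This argument, including the proof of Proposition~\ref{prop-open}(i), can be
carried out in $\mathrm{ZF}+\mathrm{DC}$. So the statement in question holds in
Shelah's model. By Theorem~\ref{thm-val}, it is false in $\mathrm{ZFC}$.
\end{proof}

\section{Concluding remarks}

The construction of Section~\ref{sec-val} says nothing at curvature zero. There
the Gram matrix of every triangle consists of ones, and no homomorphism can
change it. Theorem~\ref{thm-val} does, however, restrict the possible proofs of
Conjecture~\ref{con-main}. If a finite system of Euclidean $(a,b,c)$-triangles
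forces a monochromatic one, then the same system of triples can be realized by
$(a,b,c)$-triangles in $M_\kappa$ for only countably many $\kappa$. In this
sense every such configuration depends on the flatness of the plane.

The construction is not special to dimension two. In the $n$-dimensional sphere
or hyperbolic space, Lemma~\ref{lem-gram} holds for $n+1$ points, and the proof
of Corollary~\ref{cor-val}(i) works with $-1/n$ in place of $-\frac12$. So two
colors avoid almost every $n$-dimensional simplex in these spaces.

We have not determined which triangles of a curved plane are contained in every
coloring. By Proposition~\ref{prop-val}, it is necessary that no homomorphism
maps $(\cs(a),\cs(b),\cs(c))$ to a central triple. The triangle with three right
angles shows that this condition is not sufficient on the sphere, and we do not
know whether it is sufficient in the hyperbolic plane. Theorem~\ref{thm-meas}
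leaves out degenerate triangles, for which the proofs of Lemmas~\ref{lem-key}
and~\ref{lem-forced} break down. Finally, our methods do not decide the question
left open in \cite{jksv} of describing all colorings of the Euclidean plane,
measurable or not, that avoid an equilateral triangle.

\end{document}
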